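\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,latexsym}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\AA{{\mathcal A}}
\def\LL{{\mathcal L}}
\def\Ss{{\mathcal S}}
\newcommand{\stab}{{\rm stab}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent {\bf Proof.}}{\hfill $\Box$\vspace{0.3cm}}

\begin{document}

\title[A short proof of the digitalization theorem]
{A short proof of the digitalization theorem \\ for real actions of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feichtner and Kozlov associated with every effective differentiable
action of a finite group on a connected real manifold a wonderful model
whose stabilizers are elementary abelian $2$-groups. We derive their
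theorem directly from the definition of a blowup. The proof treats one
group element $g$ at a time and rests on a single observation: at a
fixed point of $g$, the fixed point set of $g^2$ is transversal to
every $g$-invariant smooth hypersurface. The permutation actions on
real linear and projective spaces serve as illustrations.
\end{abstract}

\maketitle

\section{Introduction}

Equivariant blowups can make all stabilizers of a finite group action
on a smooth complex variety abelian, as was shown by Batyrev~\cite{Ba}
and by Reichstein and Youssin~\cite{RY}. Borisov and
Gunnells~\cite{BG} achieved this with maximal wonderful models. Over
the reals more is true. Having first treated the permutation action
in~\cite{FK1}, Feichtner and Kozlov defined, for any effective
differentiable action of a finite group on a connected manifold~$X$, a
family $\LL$ of submanifolds whose maximal wonderful model $Y_{X,\LL}$
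is a {\em digitalization\/}: each of its stabilizers is isomorphic to
$\Z_2^k$ for some~$k$ \cite[Thm.~3.5]{FK2}.

Their proof, surveyed in~\cite{Fe}, is the only one of this theorem
that we know. It encodes the points of a linear model by sequences of
subspaces and lines, and it computes stabilizers in these terms; both
steps are taken from~\cite{FK1}. An induction along the sequence
settles the linear case. The members of $\LL$ are then identified with
subspaces of tangent spaces, and the result is carried over to~$X$,
using that the linear model is both a closure in a product and an
iterated blowup.

In this article we give a proof that needs none of these steps. A
finite group is an elementary abelian $2$-group as soon as all its
elements satisfy $g^2=e$, so we may consider a single element~$g$. We
show that a fixed point of $g$ in an iterated blowup always lies on the
proper transform of a component of the fixed point set of~$g^2$. If
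$g^2\neq e$, this component is a member of~$\LL$. It is therefore blown
up at some stage, after which its proper transform is empty. The only
tool is Bochner's local linearization. In particular, we use neither
the normal crossing property of wonderful models nor any result
of~\cite{FK1,FK2}.

Some of the ideas have a history. Spans of invariant lines, and the
use of their eigenvalues~$\pm1$, come from~\cite{FK2}. Letting a
stabilizer act on the normal lines of invariant divisors is the
mechanism behind abelianization in the algebraic setting, cf.\
\cite{Ba} and \cite[Thm.~4.1]{RY}. Following a fixed point through
blowups is familiar from the appendix to~\cite{RY} by Koll\'ar and
Szab\'o. Other constructions that simplify stabilizers by real blowups
are due to Field~\cite{Fi} and to Wasserman~\cite{Wa}. As we recall it,
the latter also leads to elementary abelian $2$-groups, but we have not
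been able to consult that paper.

The material is arranged as follows. Section~\ref{sec_review} recalls
the definitions. Section~\ref{sec_main} contains the proofs, for linear
actions in~\ref{ssec_lin} and for actions on manifolds
in~\ref{ssec_man}; the second theorem does not depend on the first.
Section~\ref{sec_ex} is devoted to permutation actions.


\section{A review of real blowups and wonderful models}
\label{sec_review}

\subsection{Fixed point sets} \label{ssec_fix}
All manifolds and actions are smooth. We write $M^H$ and $M^g$ for the
fixed point sets of a group $H$ and of an element~$g$ acting on~$M$.

If a finite group $H$ fixes $x\in M$, then some invariant neighborhood
of $x$ is equivariantly diffeomorphic to an open ball around $0$ in
$T_xM$, with $x$ corresponding to~$0$ \cite{Bo}. Such a {\em Bochner
chart\/} is furnished by the exponential map of an invariant metric.
It shows that the connected components of $M^H$ are closed
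submanifolds, and that $T_x(M^H)=(T_xM)^H$.

\subsection{Blowups}
Let $C\subseteq M$ be a closed submanifold of positive codimension. The
{\em blowup\/} $\pi:M'\to M$ replaces $C$ by its projectivized normal
bundle $E=\pi^{-1}(C)$, which is a closed smooth hypersurface in~$M'$.
An action that preserves $C$ lifts to $M'$ so that $\pi$ is
equivariant. The {\em proper transform\/} of a subset $Z\subseteq M$ is
\[
      Z'\,\,:=\,\,\overline{\pi^{-1}(Z\setminus C)}\,.
\]
It is empty if $Z\subseteq C$. For a sequence of blowups, proper
transforms are taken step by step.

\subsection{Maximal wonderful models}

\subsubsection{Subspace arrangements} \label{sssec_linmodel}
Let $\AA$ be a finite family of proper subspaces in a real vector
space~$V$. Its maximal model $Y_\AA$ is the closure of the image of the
natural map
\[
   V\setminus\bigcup\AA\,\,\longrightarrow\,\,
   V\times\prod_W\P(V/W)\,,
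\]
where $W$ runs through the intersections of one or more members
of~$\AA$ \cite{DP}. A linear group that preserves $\AA$ acts on
$Y_\AA$, and the coordinates of a point $y$ transform by the rule
$(gy)_{gW}=g(y_W)$.

\subsubsection{Local subspace arrangements} \label{sssec_locmodel}
Let $\AA$ be a locally finite family of closed connected submanifolds
of positive codimension in an $n$-manifold~$X$. It is a {\em local
subspace arrangement\/} if each point is the center of a chart in which
the members through that point are linear subspaces. Its {\em strata\/}
are the components of the intersections of one or more members. The
maximal model is obtained by blowing up the strata in order of
dimension, cf.\ \cite{MP} and \cite[2.3]{FK2}:
\[
   Y_{X,\AA}=X_n\longrightarrow\dots\longrightarrow X_1
   \longrightarrow X_0=X\,.
\]
Here $X_{d+1}$ is the blowup of $X_d$ along the union $C_d$ of the
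proper transforms of the $d$-dimensional strata.

For completeness we recall why this definition makes sense. By
induction, the transforms through a given point of $X_d$ are, in a
suitable chart, linear subspaces of dimension at least~$d$, forming a
family closed under intersection. A $d$-dimensional one among them lies
in all the others, so $C_d$ is smooth. At a point of $C_d$ write the
subspaces as $\R^d\times A$ with $A\subseteq\R^{n-d}$. Around a normal
line $\langle v\rangle$ the blowup has coordinates
$(c,t,u)\in\R^d\times\R\times v^\perp$, with
$\pi(c,t,u)=(c,t(v+u))$. The transforms through the origin of this
chart are the subspaces $\{u\in A\}$ for those $A$ that contain~$v$,
which completes the induction.

If $\AA$ is invariant under a finite group~$G$, then so is each $C_d$.
Only two features of the model will matter, and both are immediate from
its definition:
\begin{itemize}
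\item[(W1)] $Y_{X,\AA}\to X$ is a finite composition of blowups along
$G$-invariant closed submanifolds;
\item[(W2)] every member of $\AA$ has empty proper transform in
$Y_{X,\AA}$.
\end{itemize}


\section{Digitalizing one element at a time}
\label{sec_main}

If all elements of a finite group satisfy $g^2=e$, then
$gh=(gh)^{-1}=hg$, and the group is isomorphic to some~$\Z_2^k$. To
establish that a model is a digitalization, we thus have to show that
{\em any $g$ with a fixed point in the model satisfies $g^2=e$}.

For a finite group $H$ acting linearly on a real vector space~$V$, let
$L(H)$ be the span of the $H$-invariant lines. A real eigenvalue of a
linear map $g$ of finite order is $1$ or~$-1$, hence
\begin{equation}\label{eq_square}
   L(\langle g\rangle)\,\,=\,\,\ker(g-1)\oplus\ker(g+1)
   \,\,=\,\,\ker(g^2-1)\,\,=\,\,V^{g^2}.
\end{equation}

\subsection{Linear actions} \label{ssec_lin}
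Let $G$ be a finite subgroup of $O(n)$, acting on $V=\R^n$. As
in~\cite{FK2}, let $\AA(G)$ be the arrangement of those subspaces
$L(H)$, $H\leq G$, that differ from~$V$.

\begin{thm}{\rm (\cite[Thm.~3.1]{FK2})} \label{thm_lin}
The model $Y_{\AA(G)}$ is a digitalization of the action of $G$ on~$V$.
The same holds for $Y_\AA$ whenever $\AA$ is a $G$-invariant
arrangement that has all spaces $V^{g^2}$, $g^2\neq e$, among its
intersections.
\end{thm}

\begin{pf}
By~(\ref{eq_square}), the second assertion includes the first. Suppose
that $g$ fixes $y\in Y_\AA$ and that $g^2\neq e$. The subspace
$W=V^{g^2}$ is $g$-invariant, so $g$ fixes the coordinate
$y_W\in\P(V/W)\cong\P(W^\perp)$. This is a $g$-invariant line
in~$W^\perp$, whereas by~(\ref{eq_square}) all $g$-invariant lines lie
in~$W$.
\end{pf}

\subsection{Differentiable actions} \label{ssec_man}
Let a finite group $G$ act on a manifold~$X$. As in \cite[3.2]{FK2}, we
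take $X$ to be connected.

\subsubsection{The arrangement $\LL$}
We recall the construction of Feichtner and Kozlov. For $x\in X$ and
$H\leq\stab x$, let
\begin{itemize}
\item $L(x,H)$ be the span of the $H$-invariant lines in $T_xX$,
\item $F(x,H)$ be the subgroup of $H$ that fixes $L(x,H)$ pointwise,
\item $\LL(x,H)$ be the component of $X^{F(x,H)}$ that contains~$x$.
\end{itemize}
Let $\LL$ be the family of those $\LL(x,H)$ that differ from~$X$. They
have positive codimension because $X$ is connected, and $G$ permutes
them. In a small Bochner chart for $\stab z$ around any point~$z$, the
fixed point set of a subgroup $K\leq G$ is a linear subspace if
$K\leq\stab z$, and is empty otherwise. So $\LL$ is a $G$-invariant
local subspace arrangement, and $Y_{X,\LL}$ is defined.

\subsubsection{Fixed points under blowups}
The following lemma on a single blowup carries the argument.

\begin{lm} \label{lm_blowup}
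Let $g$ be a diffeomorphism of finite order of a manifold~$M$, let
$\pi:M'\to M$ be the blowup along a $g$-invariant closed submanifold,
and let $y\in M'$ be fixed by~$g$. If a subset $Z\subseteq M$ contains
all fixed points of $g^2$ near $\pi(y)$, then its proper transform $Z'$
contains all fixed points of $g^2$ near~$y$.
\end{lm}

\begin{pf}
Let $N$ be the submanifold of fixed points of $g^2$ in a small open
neighborhood of~$y$, and let $E$ be the exceptional hypersurface. Since
$\pi$ is continuous and equivariant, we have $\pi(N)\subseteq Z$, and
so $N\setminus E\subseteq Z'$. As $Z'$ is closed, it suffices to show
that $N\setminus E$ is dense in~$N$ near~$y$. This is clear if
$y\notin E$.

If $y\in E$, then $g$ preserves the hyperplane $T_yE$ in $T_yM'$. It
therefore preserves the line $\ell$ orthogonal to $T_yE$ with respect
to a $g$-invariant scalar product. On $\ell$ it acts by $\pm1$, so
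$\ell\subseteq(T_yM')^{g^2}=T_yN$. Thus $N$ is transversal to $E$
at~$y$. Near $y$, the intersection $N\cap E$ is then a hypersurface
in~$N$, and its complement is dense.
\end{pf}

\begin{thm}{\rm (\cite[Thm.~3.5]{FK2})} \label{thm_man}
For any effective differentiable action of a finite group $G$ on a
connected manifold~$X$, all stabilizers of points in $Y_{X,\LL}$ are
elementary abelian $2$-groups.
\end{thm}

\begin{pf}
Let $g$ fix $y\in Y_{X,\LL}$. By (W1), it fixes the image of $y$ at
every stage of the construction, including the image $x$ in~$X$. Put
\[
    F:=F(x,\langle g\rangle)\,,\qquad Z:=\LL(x,\langle g\rangle)\,.
\]
By~(\ref{eq_square}), $F$ consists of the powers of $g$ that fix
$(T_xX)^{g^2}$ pointwise; in particular, $g^2\in F$. In a Bochner chart
for $\langle g\rangle$ at~$x$, the fixed points of $g^2$ form a ball in
$(T_xX)^{g^2}$. This ball is connected, contains~$x$, and is fixed
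pointwise by~$F$. Hence $Z$ contains all fixed points of $g^2$
near~$x$.

Applying Lemma~\ref{lm_blowup} to each blowup in turn, we find that $y$
lies on the proper transform of~$Z$. By (W2), $Z$ is not a member
of~$\LL$, which means that $Z=X$. So $F$ fixes all of~$X$. Since
$g^2\in F$ and the action is effective, $g^2=e$.
\end{pf}

\begin{rem}
The bound $k\leq\dim X$ for $\stab y\cong\Z_2^k$, which the proofs
in~\cite{FK2} also provide, follows at once. By~\ref{ssec_fix}, an
element of $\stab y$ that acts trivially on $T_xX$ fixes a closed
submanifold of full dimension, hence all of~$X$. So $\stab y$ is a
group of commuting involutions of $T_xX$, and these can be diagonalized
simultaneously.
\end{rem}

The proof makes no use of the order of the blowups, nor of the members
of $\LL$ that come from non-cyclic subgroups. It therefore applies to
other models as well.

\begin{crl} \label{crl_any}
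Let $Y\to X$ be a finite composition of blowups along $G$-invariant
closed submanifolds. Assume that, for each $g\in G$ with $g^2\neq e$,
every component of $X^{g^2}$ that meets $X^g$ has empty proper
transform in~$Y$. Then $Y$ is a digitalization.
\end{crl}

\begin{pf}
Let $g$ fix a point $y\in Y$ with image $x\in X^g$. By
Lemma~\ref{lm_blowup}, $y$ lies on the proper transform of the
component of $X^{g^2}$ through~$x$. Hence $g^2=e$.
\end{pf}


\section{Permutation actions revisited}
\label{sec_ex}

Let $\Ss_n$ permute the coordinates of $V=\R^n$, and let $\AA_{n-1}$ be
the braid arrangement, which consists of the hyperplanes $x_i=x_j$,
$i<j$. Its maximal model and its maximal projective model are known to
be digitalizations, see \cite{FK1} and \cite[Sect.~4]{FK2}. We can now
see this without determining $\AA(\Ss_n)$ or~$\LL$.

\subsection{The action on $\R^n$}
For $\sigma\in\Ss_n$, the space $V^{\sigma^2}$ consists of the vectors
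whose coordinates are constant on each cycle of~$\sigma^2$. If
$\sigma^2\neq e$, it is an intersection of hyperplanes of~$\AA_{n-1}$,
so Theorem~\ref{thm_lin} applies to $Y_{\AA_{n-1}}$.

\begin{expl}
For $n=4$ and $\sigma=(1234)$ we get
$W=V^{\sigma^2}=\{x_1=x_3,\ x_2=x_4\}$. On the plane $V/W$ the
permutation $\sigma$ is a quarter turn. It has no fixed point in
$\P(V/W)$, and hence none in the model.

Note that $W=\LL(0,\langle\sigma\rangle)$ passes through $x=(1,0,1,0)$.
The stabilizer $\langle(13),(24)\rangle$ of this point is
diagonalizable, so $L(x,H)=T_xV$ for all $H\leq\stab x$. Thus $\LL$ can
have more members through a point than the tangent representation there
accounts for. A reduction to tangent spaces has to allow for such
larger arrangements, to which the linear argument of~\cite{FK2} does
extend. In our proof of Theorem~\ref{thm_man} the question does not
arise.
\end{expl}

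\subsection{The action on $\R\P^{n-1}$}
The fixed point set of $\sigma^2$ in $\P(V)$ is the disjoint union of
$\P(\ker(\sigma^2-1))$ and $\P(\ker(\sigma^2+1))$.
By~(\ref{eq_square}), all fixed points of $\sigma$ lie in the first of
these, which for $\sigma^2\neq e$ is a stratum of the projectivized
braid arrangement. By Corollary~\ref{crl_any}, the maximal model of
that arrangement is a digitalization.


\begin{thebibliography}{FK2}

\bibitem[Ba]{Ba}
V.\,V.~Batyrev, {\em Canonical abelianization of finite group
actions}, preprint, 2000, arXiv:math/0009043.

\bibitem[Bo]{Bo}
S.~Bochner, {\em Compact groups of differentiable transformations},
Ann.\ of Math.\ (2) {\bf 46} (1945), 372--381.

\bibitem[BG]{BG}
L.\,A.~Borisov, P.\,E.~Gunnells, {\em Wonderful blowups associated to
group actions}, Selecta Math.\ (N.S.) {\bf 8} (2002), 373--379;
arXiv:math/0009051.

\bibitem[DP]{DP}
C.~De~Concini, C.~Procesi, {\em Wonderful models of subspace
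arrangements}, Selecta Math.\ (N.S.) {\bf 1} (1995), 459--494.

\bibitem[Fe]{Fe}
E.\,M.~Feichtner, {\em De~Concini-Procesi wonderful arrangement models
-- A discrete geometer's point of view}, arXiv:math/0403183.

\bibitem[FK1]{FK1}
E.\,M.~Feichtner, D.\,N.~Kozlov, {\em Abelianizing the real permutation
action via blowups}, arXiv:math/0305145.

\bibitem[FK2]{FK2}
E.\,M.~Feichtner, D.\,N.~Kozlov, {\em A desingularization of real
differentiable actions of finite groups}, arXiv:math/0309280.

\bibitem[Fi]{Fi}
M.\,J.~Field, {\em Resolving actions of compact Lie groups}, Bull.\
Austral.\ Math.\ Soc.\ {\bf 18} (1978), 243--254.

\bibitem[MP]{MP}
R.~MacPherson, C.~Procesi, {\em Making conical compactifications
wonderful}, Selecta Math.\ (N.S.) {\bf 4} (1998), 125--139.

\bibitem[RY]{RY}
Z.~Reichstein, B.~Youssin, {\em Essential dimensions of algebraic
groups and a resolution theorem for $G$-varieties}, with an appendix by
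J.~Koll\'ar and E.~Szab\'o, Canad.\ J.\ Math.\ {\bf 52} (2000),
1018--1056.

\bibitem[Wa]{Wa}
A.\,G.~Wasserman, {\em Simplifying group actions}, Topology Appl.\
{\bf 75} (1997), 13--31.

\end{thebibliography}

\end{document}
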